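\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\aT}{\alpha_{\mathrm{TI}}}
\newcommand{\aL}{\alpha_{\mathrm{LSI}}}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\kH}{\kappa_{\mathrm H}}
\newcommand{\lH}{\lambda_{\mathrm H}}
\newcommand{\kW}{\kappa_{\mathrm W}}
\newcommand{\lW}{\lambda_{\mathrm W}}
\newcommand{\cW}{c_{\mathrm W}}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Was}{W}
\DeclareMathOperator{\Div}{div}
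\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}

\title{A short proof by duality of the coarse-graining error estimate\\ for overdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duong, Lamacz, Peletier, Schlichting and Sharma bounded the relative entropy between the law of a vectorial reaction coordinate and the law of its effective dynamics by a multiple of the entropy that the full overdamped Langevin dynamics dissipates. We give a short proof of this theorem, with the same constant and for all initial data of finite entropy. An integration by parts yields a time-independent inequality. This inequality makes one exponential integral monotone along the backward Kolmogorov equations, and the Donsker--Varadhan formula gives the result. The proof uses no equation for the coarse-grained law, no stability theorem for Fokker--Planck equations, no dissipation identity and no truncation of the data. We also give short proofs of the accompanying Wasserstein and underdamped estimates, in which two printed constants are amended.
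\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Coarse-graining} describes a large stochastic system through a few of its observables. These observables do not form a Markov process, and in practice one substitutes for them a diffusion whose coefficients are equilibrium averages. The substitution should be accurate when the discarded variables relax quickly.

Legoll and Leli\`evre~\cite{LL10} turned this expectation into a relative entropy bound for a scalar observable. Duong, Lamacz, Peletier, Schlichting and Sharma~\cite{DLPSS} proved the bound for vector-valued observables, and added estimates in Wasserstein distance and for the underdamped equation. Later work covers non-reversible diffusions~\cite{HNS20}, Markov chains~\cite{HS24} and pathwise errors~\cite{LZ19}.

The entropy proofs for diffusions in~\cite{LL10,DLPSS,HNS20} follow the evolution of densities. In~\cite{DLPSS}, much of the work goes into justifying this for an equation whose coefficients depend on the unknown solution. Our aim is to show that this work can be avoided by following observables instead.

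\subsection{The central question}

Consider the overdamped Langevin equation in $\R^d$ and its Gibbs measure,
\begin{equation}\label{eq:X}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t,\qquad \mu(dq)=Z^{-1}e^{-\beta V(q)}\,dq .
\end{equation}
Let $\xi:\R^d\to\R^k$, $k<d$, be a coarse-graining map, and put
\[
\ell:=D\xi\,\nabla V-\beta^{-1}\Delta\xi,\qquad G:=D\xi\,D\xi^\top .
\]
By It\^o's formula, $\xi(X_t)$ has drift $-\ell(X_t)$ and covariance $2\beta^{-1}G(X_t)$. Write $\bar h(z):=\E_\mu[h\,|\,\xi=z]$ for conditional expectation at equilibrium. The \emph{effective dynamics} is
\begin{equation}\label{eq:Y}
dY_t=-b(Y_t)\,dt+\sqrt{2\beta^{-1}A(Y_t)}\,dB_t,\qquad b:=\bar\ell,\quad A:=\bar G,
\end{equation}
with $B$ a Brownian motion in $\R^k$. Set
\[
\rho_t:=\law(X_t),\qquad \hat\rho_t:=\xi_\#\rho_t,\qquad \eta_t:=\law(Y_t).
\]
The question is how far $\eta_t$ can be from the coarse-grained law $\hat\rho_t$.

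\subsection{Overdamped Langevin dynamics}

Let $\Ent(\zeta|\nu)=\int\log\frac{d\zeta}{d\nu}\,d\zeta$ denote relative entropy, equal to $+\infty$ unless $\zeta\ll\nu$. The following is the main theorem of~\cite{DLPSS} (Theorem~1.1 there).

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:reg} and~\ref{ass:FI} hold, and let $\kH,\lH$ be given by~\eqref{eq:constH}. If $\Ent(\rho_0|\mu)<\infty$, then for every probability measure $\eta_0$ and every $t\ge0$
\begin{equation}\label{eq:main}
\Ent(\hat\rho_t|\eta_t)\le \Ent(\hat\rho_0|\eta_0)+\CH\bigl(\Ent(\rho_0|\mu)-\Ent(\rho_t|\mu)\bigr),\qquad
\CH:=\frac14\Bigl(\lH^2+\frac{\kH^2\beta^2}{\aT\aL}\Bigr).
\end{equation}
\end{theorem}

Since $\Ent(\rho_t|\mu)$ is non-increasing, this contains the variant \cite[Theorem~2.15]{DLPSS}, which has $\rho_T$ with $T\geq t$ on the right. The companion estimate in the Wasserstein-2 distance $\Was_2$ reads as follows.

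\begin{theorem}\label{thm:W}
Let Assumptions~\ref{ass:reg} and~\ref{ass:FI} hold, and let $\kW,\lW,\cW$ be as in Section~\ref{s:W}. If $\rho_0,\eta_0$ have finite second moments and $\Ent(\rho_0|\mu)<\infty$, then for every $t\geq0$
\[
\Was_2^2(\hat\rho_t,\eta_t)\le e^{\cW t}\Bigl(\Was_2^2(\hat\rho_0,\eta_0)+\frac{4\lW^2+\beta\kW^2}{\aT\aL}\bigl(\Ent(\rho_0|\mu)-\Ent(\rho_t|\mu)\bigr)\Bigr).
\]
\end{theorem}

\subsection{Langevin equation}

For the underdamped equation with friction $\gamma>0$,
\begin{equation}\label{eq:QP}
dQ_t=P_t\,dt,\qquad dP_t=-\nabla V(Q_t)\,dt-\gamma P_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dW_t,
\end{equation}
the map $\xi$ is taken affine, as in~\cite{DLPSS}. The symbols $\mu,\rho_t,\hat\rho_t,\eta_t$ then refer to phase space.

\begin{theorem}\label{thm:kin}
In the setting of Section~\ref{s:kinsetup}, for every $t\ge0$
\begin{align}
\Ent(\hat\rho_t|\eta_t)&\le\Ent(\hat\rho_0|\eta_0)+\frac{\beta\kappa_A^2\,t}{2\gamma\aT}\Ent(\rho_0|\mu),\label{eq:kinH}\\
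\Was_2^2(\hat\rho_t,\eta_t)&\le e^{\tilde ct}\Bigl(\Was_2^2(\hat\rho_0,\eta_0)+\frac{2\kappa^2t}{\aT}\Ent(\rho_0|\mu)\Bigr).\label{eq:kinW}
\end{align}
\end{theorem}

Theorems~\ref{thm:W} and~\ref{thm:kin} correspond to \cite[Theorems~1.2--1.4]{DLPSS}. The constants $\cW$ and $\kappa_A$ differ from those printed there; see Remarks~\ref{rem:cW} and~\ref{rem:kappa}.

\subsection{Central ingredients of the proofs}

Theorem~\ref{thm:main} says that $\Ent(\hat\rho_t|\eta_t)+\CH\Ent(\rho_t|\mu)$ does not increase. We dualise both entropies at once, by the Donsker--Varadhan formula \cite[Lemma~1.4.3]{DE97}
\begin{equation}\label{eq:DV}
\Ent(\zeta|\nu)=\sup_{\phi\in C_b}\Bigl\{\int\phi\,d\zeta-\log\int e^\phi\,d\nu\Bigr\}.
\end{equation}
The two test functions are transported backwards in time and combined into one bounded function~$h_s$. The theorem then reduces to the monotonicity of $s\mapsto\int e^{h_s}d\mu$, a statement in which $\rho_t$, $\hat\rho_t$ and $\eta_t$ no longer appear. This monotonicity follows from an inequality for compactly supported test functions. Apart from~\eqref{eq:DV}, the one result we import is the classical regularity of the backward Kolmogorov equation.

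Theorems~\ref{thm:W} and~\ref{thm:kin} are proved by coupling, and play no part in the proof of Theorem~\ref{thm:main}.

\subsection{Novelties}

\begin{enumerate}
\item \emph{What is removed.} The proof of Theorem~\ref{thm:main} in~\cite{DLPSS} derives a Fokker--Planck equation for $\hat\rho_t$ and applies to it the stability theorem of Bogachev, R\"ockner and Shaposhnikov~\cite{BRS16}. It verifies the integrability hypotheses of that theorem, rewrites the resulting rate functional, and invokes the entropy dissipation identity. It does so for truncated initial data and then removes the truncation. None of these steps occurs here.

\item \emph{What is borrowed.} Formula~\eqref{eq:grad} is the standard mean-force identity of two-scale arguments \cite{GOVW09,Lel09,LL10}, and its use for Lipschitz bounds is in \cite[Appendix~B]{DLPSS}. The treatment of normal and tangential gradients in Proposition~\ref{prop:static} is that of~\cite{LL10,DLPSS}. The closest precedent for the dual argument is \cite[Appendix~B]{DLPS17}, where a backward equation and~\eqref{eq:DV} control the entropy relative to equilibrium. Monotone exponential integrals are familiar from hypercontractivity~\cite{Gro75,BGL01}. The couplings are those of~\cite{DLPSS}, and the Girsanov bound in Section~\ref{s:kinH} goes back to F\"ollmer~\cite{Fol85}.

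\item \emph{What is new.} To our knowledge, the joint dualisation of the two entropies (Proposition~\ref{prop:mono}) is new, as is the resulting reduction of the theorem to Proposition~\ref{prop:static}.
\end{enumerate}

\subsection{Outline}

Sections~\ref{s:setup}--\ref{s:H} contain the complete proof of Theorem~\ref{thm:main}. Section~\ref{s:W} proves Theorem~\ref{thm:W}, Section~\ref{s:kin} proves Theorem~\ref{thm:kin}, and Section~\ref{s:disc} collects some comments.

\section{Overdamped Langevin dynamics}

\subsection{Setup of the system}\label{s:setup}

The regularity hypotheses are those of~\cite{DLPSS}.

\begin{assume}\label{ass:reg}
The potential $V$ is $C^3$, $e^{-\beta V}$ is integrable and $D^2V$ is bounded. The map $\xi$ is $C^3$ and, for some $C>0$,
\[
G\ge C^{-1}\Id_k,\qquad |D\xi|+|D^3\xi|\le C,\qquad |D^2\xi(q)|\le \frac{C}{1+|q|^2}.
\]
\end{assume}

We regard a function $u$ on $\R^k$ also as a function on $\R^d$, by composition with $\xi$. Derivatives in $\R^k$ carry a subscript $z$, so that $\nabla u=D\xi^\top\nabla_zu$. We write $|v|_M^2:=v\cdot Mv$. Define
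\[
\Div_\mu\Phi:=\Div\Phi-\beta\nabla V\cdot\Phi,\qquad J:=G^{-1}D\xi,\qquad F:=J\nabla V-\beta^{-1}\Div J,
\]
where the divergence of a matrix is taken row by row. The function $F$ is the \emph{local mean force}, and $L:=\beta^{-1}\Div_\mu\nabla$ is the generator of~\eqref{eq:X}. Note that
\begin{equation}\label{eq:J}
J\nabla u=\nabla_zu,\qquad \Div_\mu J=-\beta F .
\end{equation}

Fix $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and let $\chi_R:=\chi(\cdot/R)$. For a locally Lipschitz vector field $\Phi$ we have $\int\Div_\mu(\chi_R\Phi)\,d\mu=0$. Letting $R\to\infty$ gives
\begin{equation}\label{eq:ibp}
\int\Div_\mu\Phi\,d\mu=0\qquad\text{whenever }\Phi,\ \Div_\mu\Phi\in L^1(\mu).
\end{equation}
The choice $\Phi=\chi_R^2\nabla V$ shows that $\beta\int\chi_R^2|\nabla V|^2d\mu=\int(\chi_R^2\Delta V+2\chi_R\nabla\chi_R\cdot\nabla V)\,d\mu$. This is bounded for $R\ge1$, so $\nabla V\in L^2(\mu)$. Moreover $J$ and $D^2J$ are bounded, and $|DJ|\le C'|D^2\xi|$. Hence the entries of $G$, $\ell$ and $F$ belong to
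\[
\mathcal A:=\{h\in C^1(\R^d)\cap L^2(\mu):\ \nabla h\text{ is bounded}\}.
\]

Every level set $\Sigma_z:=\{\xi=z\}$ is non-empty, because $\xi$ maps the flow lines of the bounded field $J^\top e$ onto straight lines of direction $e\in\R^k$. Near any point, the components of $\xi$ are the first $k$ coordinates of a chart. By Fubini's theorem in such charts, $\hat\mu:=\xi_\#\mu$ has a density, also written $\hat\mu$, which is locally bounded away from zero. The conditional measure $\bar\mu_z$ is the probability measure on $\Sigma_z$ proportional to $e^{-\beta V}(\det G)^{-1/2}$ times surface measure, and $\bar h(z)=\int h\,d\bar\mu_z$.

Finally, $\nabla^\perp:=D\xi^\top J\nabla$ and $\nabla_\Sigma:=\nabla-\nabla^\perp$ are the normal and tangential gradients. They satisfy
\begin{equation}\label{eq:split}
|\nabla^\perp g|=|G^{1/2}J\nabla g|,\qquad |\nabla^\perp g|^2+|\nabla_\Sigma g|^2=|\nabla g|^2 .
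\end{equation}

\subsection{Functional inequalities}

On $\Sigma_z$, Lipschitz constants and $\Was_2$ refer to the intrinsic distance $d_{\Sigma_z}$.

\begin{assume}\label{ass:FI}
There are $\aT,\aL>0$ such that, for all $z\in\R^k$ and all probability measures $\nu=g^2\bar\mu_z$ on $\Sigma_z$ (with $g\in C^1$ in the second inequality),
\[
\text{(TI)}\quad \Was_2^2(\nu,\bar\mu_z)\le\frac2{\aT}\Ent(\nu|\bar\mu_z),\qquad\qquad
\text{(LSI)}\quad \Ent(\nu|\bar\mu_z)\le\frac2{\aL}\int|\nabla_\Sigma g|^2\,d\bar\mu_z .
\]
\end{assume}

We record three consequences. First, if $h$ is $K$-Lipschitz from $\Sigma_z$ into a finite-dimensional normed space, integration against couplings gives
\begin{equation}\label{eq:KR}
\Bigl\|\int h\,d\nu-\int h\,d\bar\mu_z\Bigr\|\le K\Was_2(\nu,\bar\mu_z).
\end{equation}
Second, for $f=g^2$ with $g\in C^1(\R^d)$ and $0<\bar f(z)<\infty$, the two inequalities combine to
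\begin{equation}\label{eq:WI}
\bar f(z)\,\Was_2^2\Bigl(\frac{f\bar\mu_z}{\bar f(z)},\bar\mu_z\Bigr)\le\frac4{\aT\aL}\,\overline{|\nabla_\Sigma g|^2}(z).
\end{equation}
Third, (TI) alone implies that
\begin{equation}\label{eq:var}
\var_{\bar\mu_z}(h)\le 2/\aT\qquad\text{for every $1$-Lipschitz }h:\Sigma_z\to\R.
\end{equation}
Indeed, by truncation we may take $h$ bounded, with mean zero and variance $s^2$. For small $\varepsilon>0$ the measure $\nu=(1+\varepsilon h)\bar\mu_z$ has $\Ent(\nu|\bar\mu_z)\le\varepsilon^2s^2$, so~\eqref{eq:KR} and (TI) give $\varepsilon^2s^4\le2\varepsilon^2s^2/\aT$.

\subsection{Effective dynamics}

One formula gives both the well-posedness of~\eqref{eq:Y} and the key step of the error estimate.

\begin{lemma}\label{lem:grad}
Let Assumption~\ref{ass:reg} and \emph{(TI)} hold. For $h\in\mathcal A$, the function $\bar h$ has a Lipschitz version, and almost everywhere
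\begin{equation}\label{eq:grad}
\nabla_z\bar h=\overline{J\nabla h}-\beta\,\overline{(F-\bar F)h}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C_c^1(\R^k)$. By~\eqref{eq:J}, $\Div_\mu(uhJ)=h\nabla_zu+u\,(J\nabla h-\beta Fh)$. By~\eqref{eq:ibp} this has $\mu$-integral zero, which says that, in distributions on $\R^k$,
\[
\nabla_z(\bar h\hat\mu)=\bigl(\overline{J\nabla h}-\beta\,\overline{Fh}\bigr)\hat\mu .
\]
For $h=1$ we get $\nabla_z\hat\mu=-\beta\bar F\hat\mu$. Thus $\bar h\hat\mu$ and $\hat\mu$ lie in $W^{1,1}(\R^k)$, and have versions that are absolutely continuous on almost every line parallel to an axis. As $\hat\mu$ is locally bounded away from zero, the quotient rule applies on these lines and gives~\eqref{eq:grad}. The last term of~\eqref{eq:grad} is a covariance under $\bar\mu_z$ of two Lipschitz functions, so it is bounded by~\eqref{eq:var}. Hence $\bar h\in W^{1,1}_{\mathrm{loc}}$ has bounded gradient.
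\end{proof}

We always use these Lipschitz versions. In particular $b$ and $A$ are Lipschitz. Since $A$ inherits the upper and lower bounds of $G$, so is $A^{1/2}$, and~\eqref{eq:Y} has a unique strong solution for every initial law. Its generator $\bar L$ satisfies
\begin{equation}\label{eq:Lbar}
\bar Lu=-b\cdot\nabla_zu+\beta^{-1}A:D_z^2u=\overline{Lu},\qquad u\in C^2(\R^k),
\end{equation}
because $Lu=-\ell\cdot\nabla_zu+\beta^{-1}G:D^2_zu$.

Let $S_t$ and $\bar S_t$ be the Markov semigroups of~\eqref{eq:X} and~\eqref{eq:Y}. Both are covered by the following classical consequence of interior Schauder theory; see for instance~\cite{HS00}.

\begin{quote}
\textbf{(K)} Consider an autonomous SDE on $\R^n$ with globally Lipschitz coefficients, uniformly positive definite diffusion matrix, generator $\mathcal L$ and semigroup $T_s$. For $\phi\in C_b(\R^n)$, the function $(s,x)\mapsto T_s\phi(x)$ is continuous on $[0,\infty)\times\R^n$, is $C^{1,2}$ for $s>0$, and there solves $\partial_sT_s\phi=\mathcal LT_s\phi$.
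\end{quote}
No bounds on derivatives will be needed.

\subsection{Relative entropy estimate}\label{s:H}

The constants in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:constH}
\kH:=\sup_{z}\sup_{y\ne y'\in\Sigma_z}\frac{|F(y)-F(y')|_{A(z)}}{d_{\Sigma_z}(y,y')},\qquad
\lH:=\bigl\|\,|A^{-1/2}(A-G)G^{-1/2}|\,\bigr\|_{L^\infty(\R^d)},
\end{equation}
where $|\cdot|$ is the operator norm. Both are finite under Assumption~\ref{ass:reg}. The proof has two steps.

\subsubsection{A time-independent inequality}

\begin{prop}\label{prop:static}
For all $u\in C^2(\R^k)$ and $g\in C_c^1(\R^d)$,
\begin{equation}\label{eq:static}
\int\Bigl(\beta(Lu-\bar Lu)-|\nabla_zu|_A^2\Bigr)g^2\,d\mu\le4\CH\int|\nabla g|^2\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Since $g$ has compact support, we may assume that $u$ does too. Put $f:=g^2\in\mathcal A$. We use in turn~\eqref{eq:Lbar} and the symmetry of conditional expectation, then~\eqref{eq:ibp} with $\Phi=(f-\bar f)\nabla u$, and then $\bar G=A$:
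\begin{align*}
\beta\int(Lu-\bar Lu)f\,d\mu
&=\beta\int (Lu)(f-\bar f)\,d\mu
=-\int\nabla_zu\cdot\bigl(D\xi\nabla f-G\nabla_z\bar f\bigr)\,d\mu\\
&=-\int\nabla_zu\cdot\bigl(\overline{D\xi\nabla f}-A\nabla_z\bar f\bigr)\,d\hat\mu .
\end{align*}
By~\eqref{eq:grad} and $D\xi=GJ$, the last bracket equals $r_1+r_2$, where
\[
r_1:=\overline{(G-A)J\nabla f},\qquad r_2:=\beta A\,\overline{(F-\bar F)f}.
\]
Both terms vanish where $\bar f=0$. Elsewhere, $\nabla f=2g\nabla g$, \eqref{eq:split} and the Cauchy--Schwarz inequality give
\[
|r_1|_{A^{-1}}\le2\lH\,\bigl(\bar f\cdot\overline{|\nabla^\perp g|^2}\bigr)^{1/2},
\]
while~\eqref{eq:KR} and~\eqref{eq:WI}, with $\nu=f\bar\mu_z/\bar f$, give
\[
|r_2|_{A^{-1}}=\beta\bar f\,\Bigl|\int F\,d\nu-\int F\,d\bar\mu_z\Bigr|_A
\le\frac{2\beta\kH}{\sqrt{\aT\aL}}\,\bigl(\bar f\cdot\overline{|\nabla_\Sigma g|^2}\bigr)^{1/2}.
\]
By Cauchy--Schwarz in $\R^2$ and~\eqref{eq:split}, $|r_1+r_2|^2_{A^{-1}}\le16\,\CH\,\bar f\cdot\overline{|\nabla g|^2}$. Young's inequality now yields
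\[
-\nabla_zu\cdot(r_1+r_2)\le|\nabla_zu|_A^2\,\bar f+4\CH\,\overline{|\nabla g|^2},
\]
and integration against $\hat\mu$ gives~\eqref{eq:static}.
\end{proof}

\subsubsection{A monotone exponential integral}

Fix $t>0$, a number $c>\CH$, and test functions $\phi\in C_b(\R^k)$ and $\psi\in C_b(\R^d)$. For $0\le s\le t$ define
\begin{equation}\label{eq:uh}
u_s:=\log\bar S_{t-s}e^\phi,\qquad h_s:=\frac1c\bigl(S_{t-s}(\phi+c\psi)-u_s\bigr).
\end{equation}
Here $u_s$ is a function on $\R^k$ and $h_s$ is a function on $\R^d$. Both are bounded uniformly in $s$, and $h_t=\psi$.

\begin{prop}\label{prop:mono}
We have $\int e^{h_0}\,d\mu\le\int e^\psi\,d\mu$.
\end{prop}

\begin{proof}
By (K), $u$ and $h$ are continuous for $s\le t$ and $C^{1,2}$ for $s<t$, with
\[
\partial_su=-\bar Lu-\beta^{-1}|\nabla_zu|_A^2,\qquad \partial_s(ch+u)=-L(ch+u).
\]
Subtracting the two equations,
\[
c\beta\,\partial_sh=-c\beta Lh-\Bigl(\beta(Lu-\bar Lu)-|\nabla_zu|_A^2\Bigr).
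\]
Multiply by $\chi_R^2e^h$ and integrate against $\mu$. Integrate the first term by parts, and apply~\eqref{eq:static} with $g=\chi_Re^{h/2}$ to the second. Writing $a:=\chi_R\nabla h+2\nabla\chi_R$, so that $2\nabla g=e^{h/2}a$, we get
\begin{align*}
c\beta\,\frac d{ds}\int\chi_R^2e^{h}\,d\mu
&\ge c\int\nabla h\cdot\nabla(\chi_R^2e^h)\,d\mu-4\CH\int|\nabla g|^2\,d\mu\\
&=\int\Bigl((c-\CH)|a|^2-2c\,a\cdot\nabla\chi_R\Bigr)e^h\,d\mu
\ \ge\ -\frac{c^2}{c-\CH}\int|\nabla\chi_R|^2e^h\,d\mu .
\end{align*}
The right-hand side is $O(R^{-2})$, uniformly in $s$. Integrate over $(0,t)$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:uh}, and then by~\eqref{eq:DV} applied twice,
\begin{align*}
\int\phi\,d\hat\rho_t+c\int\psi\,d\rho_t
&=\int S_t(\phi+c\psi)\,d\rho_0=\int u_0\,d\hat\rho_0+c\int h_0\,d\rho_0\\
&\le\Ent(\hat\rho_0|\eta_0)+\log\int e^{u_0}\,d\eta_0+c\Ent(\rho_0|\mu)+c\log\int e^{h_0}\,d\mu .
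\end{align*}
Now $\int e^{u_0}d\eta_0=\int e^\phi d\eta_t$, and Proposition~\ref{prop:mono} bounds the last integral. Therefore
\[
\Bigl\{\int\phi\,d\hat\rho_t-\log\int e^\phi d\eta_t\Bigr\}+c\,\Bigl\{\int\psi\,d\rho_t-\log\int e^\psi d\mu\Bigr\}\le\Ent(\hat\rho_0|\eta_0)+c\Ent(\rho_0|\mu).
\]
Taking the supremum over $\phi$ and $\psi$ gives
\[
\Ent(\hat\rho_t|\eta_t)+c\Ent(\rho_t|\mu)\le\Ent(\hat\rho_0|\eta_0)+c\Ent(\rho_0|\mu).
\]
Letting $c\downarrow\CH$ proves~\eqref{eq:main}.
\end{proof}

\subsection{Wasserstein estimate}\label{s:W}

Let $\kW$ and $\lW$ be the suprema over $z$ of the Lipschitz constants on $\Sigma_z$ of $\ell$ and of $G^{1/2}$. Matrices are measured here in the Frobenius norm $|\cdot|_F$. Set
\[
\cW:=1+2\Lip(b)+4\beta^{-1}\Lip(A^{1/2})^2 .
\]
We use three published results.
\begin{itemize}
\item[(M)] \emph{Mimicking} (\cite{Gyo86}, in the form of \cite[Corollary~3.7]{BS13}). Let $d\Theta_s=a_s\,ds+\sigma_s\,dW_s$ with adapted coefficients such that $\E\int_0^t(|a_s|+|\sigma_s\sigma_s^\top|)\,ds<\infty$ for all $t$. Then the SDE with drift $\E[a_s|\Theta_s=\cdot\,]$ and covariance $\E[\sigma_s\sigma_s^\top|\Theta_s=\cdot\,]$ has a weak solution with the same time marginals as $\Theta$.
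\item[(L)] \emph{Lieb's concavity theorem}~\cite{Lie73}. The map $(M,N)\mapsto\tr(M^{1/2}N^{1/2})$ is jointly concave on positive definite matrices. Equivalently, $|M^{1/2}-N^{1/2}|_F^2$ is jointly convex.
\item[(D)] \emph{Entropy dissipation} (see \cite[Section~11.2]{AGS08}). If $\rho_0$ has finite second moment and finite entropy, the densities $f_s=d\rho_s/d\mu$ satisfy
\[
4\beta^{-1}\int_0^t\!\!\int\bigl|\nabla\sqrt{f_s}\bigr|^2d\mu\,ds\le\Ent(\rho_0|\mu)-\Ent(\rho_t|\mu).
\]
For $s>0$ they are positive and $C^1$, by interior parabolic regularity.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Let $\bar\rho_{s,z}=f_s\bar\mu_z/\bar f_s(z)$ be the conditional measures of $\rho_s$, and put $\hat b_s(z):=\int\ell\,d\bar\rho_{s,z}$ and $\hat A_s(z):=\int G\,d\bar\rho_{s,z}$. By (M) applied to $\xi(X)$, and L\'evy's characterisation of Brownian motion, some filtered probability space carries a Brownian motion $B$ and a process $\hat Y$ with
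\[
d\hat Y_s=-\hat b_s(\hat Y_s)\,ds+\sqrt{2\beta^{-1}\hat A_s(\hat Y_s)}\,dB_s,\qquad\law(\hat Y_s)=\hat\rho_s .
\]
Add an independent uniform variable to the initial $\sigma$-algebra, and use it to choose $Y_0\sim\eta_0$ optimally coupled to $\hat Y_0$. Solve~\eqref{eq:Y} strongly with the same $B$, and let $m(s):=\E|\hat Y_s-Y_s|^2$. All drifts are square integrable and all diffusion coefficients are bounded. We apply It\^o's formula, and add and subtract $b(\hat Y_s)$ and $A^{1/2}(\hat Y_s)$. For almost every $s$ this gives
\begin{align*}
m'&=-2\,\E\,(\hat Y_s-Y_s)\cdot\bigl(\hat b_s(\hat Y_s)-b(Y_s)\bigr)+2\beta^{-1}\E\bigl|\hat A_s^{1/2}(\hat Y_s)-A^{1/2}(Y_s)\bigr|_F^2\\
&\le\cW\,m+\int\Bigl(|\hat b_s-b|^2+4\beta^{-1}\bigl|\hat A_s^{1/2}-A^{1/2}\bigr|_F^2\Bigr)\,d\hat\rho_s .
\end{align*}
By~\eqref{eq:KR}, $|\hat b_s-b|(z)\le\kW\Was_2(\bar\rho_{s,z},\bar\mu_z)$. As in~\cite{DLPSS}, (L) and Jensen's inequality over couplings give $|\hat A_s^{1/2}-A^{1/2}|_F(z)\le\lW\Was_2(\bar\rho_{s,z},\bar\mu_z)$. Hence, by~\eqref{eq:WI},
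\[
m'\le\cW\,m+\frac{\kW^2+4\beta^{-1}\lW^2}{\aT\aL}\cdot4\int\bigl|\nabla\sqrt{f_s}\bigr|^2d\mu .
\]
Gronwall's lemma, (D) and $\Was_2^2(\hat\rho_t,\eta_t)\le m(t)$ complete the proof.
\end{proof}

\begin{remark}\label{rem:cW}
The rate printed in \cite[Theorem~2.23]{DLPSS} is $1+\max\{4\beta^{-1}\|\Div_zA\|_\infty^2,\,2\|\nabla_zb\|_\infty\}$. Adding the two bounds in the proof of \cite[Lemma~2.26]{DLPSS} gives our $\cW$ instead. We make no claim about the printed value.
\end{remark}

\section{Langevin dynamics}\label{s:kin}

\subsection{Setup of the system}\label{s:kinsetup}

Let $V$ be as in Assumption~\ref{ass:reg}. Let $\xi(q)=\Tt q+\tau$ with $\Tt$ of rank $k$, and let $\Xi(q,p):=(\xi(q),\Tt p)$. In this section $\mu\propto e^{-\beta(V(q)+|p|^2/2)}$, $\rho_t$ is the law of the solution of~\eqref{eq:QP}, and $\hat\rho_t:=\Xi_\#\rho_t$. We assume that the conditional measures $\bar\mu_{z,v}$ on the level sets of $\Xi$ satisfy (TI) with constant $\aT$, that $\rho_0$ and $\eta_0$ have finite second moments, and that $\Ent(\rho_0|\mu)<\infty$.

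The measure $\bar\mu_{z,v}$ is the product of the measure $\bar\mu_z$ of Section~\ref{s:setup} with a Gaussian. So the conditional mean of $\ell=\Tt\nabla V$ is again $b(z)$. Testing (TI) with product measures shows that $\bar\mu_z$ satisfies (TI), and therefore $b$ is Lipschitz by Lemma~\ref{lem:grad}. With $A=\Tt\Tt^\top$ and $\sigma:=(2\gamma\beta^{-1}A)^{1/2}$, the effective dynamics $Y=(Z,U)$ is
\begin{equation}\label{eq:kinY}
dZ_t=U_t\,dt,\qquad dU_t=-b(Z_t)\,dt-\gamma U_t\,dt+\sigma\,dB_t,\qquad\eta_t:=\law(Y_t).
\end{equation}
Let $\kappa$ and $\kappa_A$ be the suprema over the level sets of the Lipschitz constants of $\ell$, measured in $|\cdot|$ and in $|\cdot|_{A^{-1}}$ respectively. Set $\tilde c:=1+\max\{1-2\gamma,0\}+\Lip(b)$.

By (M) and L\'evy's characterisation, there are a Brownian motion $B$ and a process $\hat Y=(\hat Z,\hat U)$ with marginals $\hat\rho_s$ such that
\begin{equation}\label{eq:kinhat}
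d\hat Z_s=\hat U_s\,ds,\qquad d\hat U_s=-\bigl(b(\hat Z_s)+e_s\bigr)\,ds-\gamma\hat U_s\,ds+\sigma\,dB_s .
\end{equation}
Here $e_s$ is the value at $y=\hat Y_s$ of $\int\ell\,d\bar\rho_{s,y}-\int\ell\,d\bar\mu_y$, and $\bar\rho_{s,y}$ are the conditional measures of $\rho_s$. By~\eqref{eq:KR}, (TI), the chain rule for entropy and the invariance of $\mu$,
\begin{equation}\label{eq:e}
\E|e_s|^2\le\frac{2\kappa^2}{\aT}\int\Ent(\bar\rho_{s,y}|\bar\mu_y)\,d\hat\rho_s(y)\le\frac{2\kappa^2}{\aT}\Ent(\rho_s|\mu)\le\frac{2\kappa^2}{\aT}\Ent(\rho_0|\mu).
\end{equation}
The same bound holds for $\E|e_s|_{A^{-1}}^2$ with $\kappa_A$ in place of $\kappa$.

\subsection{Relative entropy estimate}\label{s:kinH}

\begin{proof}[Proof of~\eqref{eq:kinH}]
The noise in~\eqref{eq:kinY} is additive and the drift is Lipschitz, so $Y_t=\Psi(Y_0,B)$ for a continuous map $\Psi$ on $\R^{2k}\times C([0,t];\R^k)$. Put $\theta_s:=-\sigma^{-1}e_s$ and $\tilde B:=B+\int_0^\cdot\theta_s\,ds$. Then~\eqref{eq:kinhat} says that $\hat Y_t=\Psi(\hat Y_0,\tilde B)$. Let $\pi$ be the law of $(\hat Y_0,\tilde B)$ and let $\mathbb W$ be Wiener measure. Entropy decreases under push-forward, so by the chain rule
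\[
\Ent(\hat\rho_t|\eta_t)\le\Ent(\pi|\eta_0\otimes\mathbb W)=\Ent(\hat\rho_0|\eta_0)+\Ent(\pi|\hat\rho_0\otimes\mathbb W).
\]
We claim that the last term is at most $\frac12\E\int_0^t|\theta_s|^2ds$. Suppose first that $\int_0^t|\theta_s|^2ds$ is bounded. By Girsanov's theorem, $(\hat Y_0,\tilde B)$ has law $\hat\rho_0\otimes\mathbb W$ under the measure $\mathbb Q$ with density $\exp(-\int\theta\cdot dB-\frac12\int|\theta|^2ds)$. The entropy of the original measure relative to $\mathbb Q$ is $\frac12\E\int_0^t|\theta_s|^2ds$, which gives the claim. In general, set $\theta$ to zero once $\int|\theta|^2ds$ reaches $n$, let $n\to\infty$, and use the lower semicontinuity of entropy. Since $\frac12|\theta_s|^2=\frac\beta{4\gamma}|e_s|^2_{A^{-1}}$, the estimate follows from~\eqref{eq:e}.
\end{proof}

\begin{remark}\label{rem:kappa}
The factor $\beta/\gamma$ appears in \cite[Theorem~3.5]{DLPSS}, though not in the introductory statement there. Both statements have $\kappa$ in place of $\kappa_A$. If $\Tt\Tt^\top\ge\Id_k$, for instance for a coordinate projection, then $\kappa_A\le\kappa$ and~\eqref{eq:kinH} implies \cite[Theorem~3.5]{DLPSS} for the unregularised equation. Some such normalisation is necessary: replacing $\xi$ by $\varepsilon\xi$, and rescaling $\eta_0$ accordingly, multiplies $\kappa$ by $\varepsilon$ but changes neither $\aT$ nor the entropies.
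\end{remark}

\subsection{Wasserstein estimate}

\begin{proof}[Proof of~\eqref{eq:kinW}]
As in Section~\ref{s:W}, couple $Y_0$ optimally to $\hat Y_0$ and drive~\eqref{eq:kinY} by the Brownian motion in~\eqref{eq:kinhat}. The noise cancels in $\delta=(\delta_1,\delta_2):=\hat Y-Y$, and
\[
\frac d{ds}|\delta|^2=2\delta_1\cdot\delta_2-2\gamma|\delta_2|^2-2\delta_2\cdot\bigl(b(\hat Z_s)-b(Z_s)+e_s\bigr)\le\tilde c\,|\delta|^2+|e_s|^2 .
\]
Gronwall's lemma and~\eqref{eq:e} give the result.
\end{proof}

The rate in \cite[Theorem~3.6]{DLPSS} has $3\Lip(b)$ in place of $\Lip(b)$, so~\eqref{eq:kinW} implies that estimate for the unregularised equation.

\section{Discussion}\label{s:disc}

\emph{Where the hypotheses enter.} In the proof of Theorem~\ref{thm:main}, the constants $\kH$, $\lH$, $\aT$ and $\aL$ matter quantitatively only in Proposition~\ref{prop:static}. The remaining argument needs only (K). It gives~\eqref{eq:main} with $\CH$ replaced by any constant for which~\eqref{eq:static} holds.

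\emph{Why no approximation of the data is needed.} Only the bounded functions $u_s$ and $h_s$ are ever differentiated in time, and they are built from test functions. The measures $\rho_0$ and $\eta_0$ enter once, through~\eqref{eq:DV}. For this reason Theorem~\ref{thm:main} requires no moments and no bounds on their densities.

\emph{Limits of the method.} Proposition~\ref{prop:static} relies on the symmetry of $L$ in $L^2(\mu)$, and we have not treated the non-reversible setting of~\cite{HNS20}. Non-affine maps for the underdamped equation, left open in~\cite{DLPSS}, are not addressed here either.

\begin{thebibliography}{99}
\small

\bibitem{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BGL01} S.~G.~Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J.~Math. Pures Appl.} 80 (2001), 669--696.

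\bibitem{BRS16} V.~I.~Bogachev, M.~R\"ockner and S.~V.~Shaposhnikov. Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations. \emph{J.~Funct. Anal.} 271 (2016), 1262--1300.

\bibitem{BS13} G.~Brunick and S.~Shreve. Mimicking an It\^o process by a solution of a stochastic differential equation. \emph{Ann. Appl. Probab.} 23 (2013), 1584--1628.

\bibitem{DLPSS} M.~H.~Duong, A.~Lamacz, M.~A.~Peletier, A.~Schlichting and U.~Sharma. Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics. \emph{Nonlinearity} 31 (2018), 4517--4566. Statements are quoted from arXiv:1712.09920.

\bibitem{DLPS17} M.~H.~Duong, A.~Lamacz, M.~A.~Peletier and U.~Sharma. Variational approach to coarse-graining of generalized gradient flows. \emph{Calc. Var. Partial Differential Equations} 56 (2017). arXiv:1507.03207.

\bibitem{DE97} P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

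\bibitem{Fol85} H.~F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 69, Springer, 1985, 156--163.

\bibitem{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{GOVW09} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 302--351.

\bibitem{Gyo86} I.~Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71 (1986), 501--516.

\bibitem{HNS20} C.~Hartmann, L.~Neureither and U.~Sharma. Coarse graining of nonreversible stochastic differential equations: quantitative results and connections to averaging. \emph{SIAM J. Math. Anal.} 52 (2020). arXiv:1911.06081.

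\bibitem{HS00} D.~Heath and M.~Schweizer. Martingales versus PDEs in finance: an equivalence result with examples. \emph{J.~Appl. Probab.} 37 (2000), 947--957.

\bibitem{HS24} B.~Hilder and U.~Sharma. Quantitative coarse-graining of Markov chains. \emph{SIAM J. Math. Anal.} 56 (2024). arXiv:2201.10256.

\bibitem{LL10} F.~Legoll and T.~Leli\`evre. Effective dynamics using conditional expectations. \emph{Nonlinearity} 23 (2010), 2131--2163.

\bibitem{Lel09} T.~Leli\`evre. A general two-scale criteria for logarithmic Sobolev inequalities. \emph{J.~Funct. Anal.} 256 (2009), 2211--2221.

\bibitem{LZ19} T.~Leli\`evre and W.~Zhang. Pathwise estimates for effective dynamics: the case of nonlinear vectorial reaction coordinates. \emph{Multiscale Model. Simul.} 17 (2019). arXiv:1805.01928.

\bibitem{Lie73} E.~H.~Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.} 11 (1973), 267--288.

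\end{thebibliography}
\end{document}
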